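# Optimal Top-$k$ String Retrieval in External Memory with Linear Space

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $\mathcal D$ be a collection of string documents of total length $n$. A top-$k$ query consists of a pattern $P$ of length $p$ and an integer $k$, and asks for the $k$ documents most relevant to $P$. In external memory with block size $B$, Shah, Sheng, Thankachan and Vitter answered such queries, with unsorted output, in the optimal $O(p/B+\log_B n+k/B)$ I/Os using $O(n\log^* n)$ words. They asked whether the $\log^* n$ factor can be removed. The best linear-space index known so far pays an extra $O(\log^*(n/B))$ I/Os.

We give an index of $O(n)$ words with the optimal query bound, for every block size and every relevance function of their framework. The main idea is to let one stored document identifier serve many consecutive suffixes of the document. We also study the variant in which the scores must be reported too. There $O(n\,\alpha(n))$ words suffice, where $\alpha$ is the inverse Ackermann function, and this is tight under the indivisibility assumption.

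## 1 Introduction

Word-based indexes are of little use when a query can be an arbitrary substring, as with phrases, biological sequences, or text without word boundaries. Such data calls for string indexes that report documents rather than occurrences. Muthukrishnan [12] showed how to list all documents containing a pattern in optimal time and linear space. Hon, Shah and Vitter [9] gave a linear-space framework for listing only the $k$ most relevant ones in $O(p+k\log k)$ time. Navarro and Nekrich [13] reduced this to $O(p/\log_\sigma n+k)$ for an alphabet of size $\sigma$.

When the index resides on disk, the target is $O(p/B+\log_B n+k/B)$ I/Os, the cost of a string B-tree search plus the cost of writing the output. As in earlier work, we call this bound optimal. Shah et al. [16] reached it with $O(n\log^* n)$ words, and left linear space open.

Their structure treats the problem as a stabbing problem on weighted paths, called links, in the suffix tree. We show that no structure that retrieves links as indivisible records can have both linear space and optimal query cost. Document identifiers, however, are more redundant than links, because consecutive suffixes of a document carry the same identifier. Our index exploits this redundancy.

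### 1.1 Related Work, Problem Complexity and Our Results

**Problem 1 (top-$k$ document retrieval).** Let $w(P,d)$ be a score determined by the document $d$ and the set of positions at which $P$ occurs in $d$. Index $\mathcal D$ so that, given $P$ and $k$, the identifiers of $k$ highest-scoring documents containing $P$ can be reported in any order. If fewer than $k$ documents contain $P$, all of them are reported.

Term frequency, proximity and static rank are examples of such scores. The bounds for Problem 1 are as follows.

| Source | Space (words) | I/Os beyond the optimal bound |
|---|---|---|
| [16] | $O(nh)$, for $h\le\log^* n$ | $O(\log^{(h)} n)$ |
| [17] | $O(n)$ | $O(\log^*(n/B))$ |
| [17] | $O(n\log^*(n/B))$ | none |
| This paper | $O(n)$ | none |

Similar $\log^*$ overheads appear in three-sided categorical range reporting [11] and in categorical range maxima queries [14]. Sorted output is a different matter. It requires superlinear space under indivisibility already for range queries on an array [1], and we do not consider it.

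Our results are the following.

1. Problem 1 can be solved with $O(n)$ words and $O(p/B+\log_B n+k/B)$ I/Os (Theorem 1).
2. With $O(n\,\alpha(n))$ words, the scores can be reported as well within the same query bound (Theorem 2).
3. If the reported (document, score) pairs are indivisible, then $\Omega(n\,\alpha(n))$ words are necessary for that query bound (Theorem 3).

## 2 Preliminary: The Top-$k$ Framework

A word has $\Theta(\log n)$ bits, a score fits in $O(1)$ words, and a block has $B$ words, where $2\le B\le n$. Internal memory holds a sufficiently large constant number of blocks. Logarithms are to base 2.

Every document ends with its own unique terminator, and the documents are concatenated into a text of length $n$. We identify a text position $y$ with the suffix that starts at $y$ and runs to the end of its document. We also identify it with the leaf of that suffix in the generalized suffix tree (GST). For a node $u$, let $size(u)$ be the number of leaves below $u$, and let $depth(u)$ be the length of the string spelled by $u$. A node counts as its own ancestor and as lying below itself. The *locus* of $P$ is the highest node whose string has $P$ as a prefix. It is found in $O(p/B+\log_B n)$ I/Os and linear space by a string B-tree [6] and one lowest common ancestor (LCA) query.

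We use the links of Hon et al. [9]. A node is *marked* with $d$ if it is a leaf of $d$ or the LCA of two leaves of $d$. A dummy parent of the root is marked with every document. Each GST node $o$ marked with $d$ is the *origin* of one link. The *target* of this link is the lowest proper ancestor of $o$ marked with $d$, and its score is the score of $d$ for the string of $o$. The *path* $\pi(L)$ of a link $L$ runs from its origin up to, but not including, its target. A node $u$ *stabs* $L$ if $u\in\pi(L)$. This can be tested from pre-order numbers.

**Lemma 1 ([9]).** *A node $u$ stabs exactly one link of each document that has a leaf below $u$, and no other link. If $u$ is the locus of $P$, the link of $d$ has score $w(P,d)$. At most $2\,size(u)$ links originate below $u$.*

The *weight* of a link is its rank in increasing order of score, with ties broken arbitrarily. Let $Q(u,\theta)$ be the set of links of weight at least $\theta$ stabbed by $u$.

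We use the following result as a black box.

**Lemma 2 ([16], Theorem 1 with $h=2$).** *There is an $O(n)$-word structure that retrieves the $k$ heaviest links stabbed by the locus of $P$ in $O(p/B+\log_B n+\log\log n+k/B)$ I/Os.*

We also need a form of the node sampling of [9, 16]. For a parameter $g$, sample every $g$-th leaf from left to right. If $u$ has a sampled leaf below it, let $u^*$ be the LCA of all sampled leaves below $u$. There are at most $2n/g$ distinct nodes $u^*$, and fewer than $2g$ leaves lie below $u$ but not below $u^*$.

**Lemma 3.** *The nodes can be partitioned into $O(1+n/g)$ clusters with the following property. Each cluster $R$ has disjoint link sets $Common(R)$ and $Local(R)$, with $|Local(R)|=O(g)$. Every $u\in R$ stabs all of $Common(R)$, and every other link it stabs is in $Local(R)$. If $g$ divides $g'$, the partition for $g$ refines the partition for $g'$.*

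*Proof.* Nodes with no sampled leaf below them are clustered by the gap between sampled leaves in which they lie. The $O(g)$ links originating in such a cluster are local, and there are no common links.

The other nodes are clustered by the value $v=u^*$. Such a cluster $R$ is a path from $v$ up to some node $t$. Call the fewer than $2g$ leaves below $t$ but not below $v$ its fringe. A document with $f$ fringe leaves marks at most $2f$ nodes that are below $t$ but not below $v$. If $f=0$, its link stabbed by $v$, if any, is therefore stabbed by all of $R$, and we make it common. If $f>0$, at most $2f+1$ of its links are stabbed by nodes of $R$, and we make them local.

The refinement property holds because every leaf sampled for $g'$ is also sampled for $g$. ∎

## 3 External Memory Structures

This section proves our main result.

**Theorem 1.** *In the external memory model, the top-$k$ (unsorted) document retrieval problem can be solved with $O(n)$ words of space and $O(p/B+\log_B n+k/B)$ I/Os per query.*

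We first decide only where to store the identifiers, and ignore how a query finds them.

**Definition 1.** A *cover* is an array of document identifiers, cut into blocks of $B$ entries, with the following property. For every node $u$ and threshold $\theta$, some $O(1+|Q(u,\theta)|/B)$ blocks together contain the identifiers of all documents in $Q(u,\theta)$.

**Lemma 4.** *There is a cover with $O(n)$ entries.*

Sections 3.1 and 3.2 prove Lemma 4, and Section 3.3 turns a cover into an index. The cover is a concatenation of many arrays. We need not align them, since misalignment at most doubles the number of blocks read.

### 3.1 Breaking Down into Components

**Positions of links.** A link originating at a leaf is given the position of that leaf. An internal node marked with $d$ is the LCA of two leaves that are consecutive among the leaves of $d$. We fix such a pair and give the link the position of its right member. Within each of these two families of links, the positions are distinct.

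It suffices to cover each family separately. Until the end of Section 3.2 we therefore fix one family and identify a link with its position $y$. Thus $y$ lies in the document of the link, and $\pi(y)$ is a subpath of the path from leaf $y$ to the root.

**Small nodes.** We list the identifiers of all links in pre-order of their origins. By Lemma 1, this covers all queries with $size(u)<B$.

**Ranks and components.** As in [16], we decompose the rest of the tree by size. For $size(u)\ge B$, let
$$rank(u)=\lfloor\log(size(u)/B)\rfloor .$$
A *component* is a maximal connected set of nodes of equal rank. At most one child of a node has the rank of that node, so a component $C$ is a downward path. We call its highest node $top(C)$. Tops of equal rank have disjoint subtrees. Hence
$$\text{at most } 2n/(B2^r)\text{ components have rank at least } r. \tag{1}$$

Let $C_0(y),C_1(y),\dots$ be the components met on the way from leaf $y$ to the root. Their ranks increase strictly, so $C_j(y)$ has rank at least $j$. The pair $(y,C_j(y))$ is said to have *index* $j$.

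A pair $(y,C)$ is *active* if $\pi(y)$ meets $C$. An active pair is *full* if $\pi(y)$ contains every ancestor of $y$ in $C$. Each $y$ has at most two active pairs that are not full, and its full pairs have consecutive indices.

**Explicit links.** Each component $C$ will store a set $X_C$ of *explicit* links. A link $y\in X_C$ is a weighted interval $\pi(y)\cap C$ on the path $C$. We lay these intervals out by the following lemma, whose proof is the persistent B-tree argument of [4].

**Lemma 5.** *Any $N$ intervals with distinct weights can be written into an array of $O(N)$ entries so that, for every point $q$ and threshold $\theta$, the $z$ intervals that contain $q$ and have weight at least $\theta$ lie in $O(1+z/B)$ blocks.*

*Proof.* If $N\le 4B$, list the intervals. Otherwise sweep the line, inserting and deleting intervals, and maintain a partition of the weight axis into slabs. A slab is created with at most $4B$ live intervals, and with at least $2B$ unless it is the only slab.

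Once a slab has received $B$ updates, we retire it together with one neighbor, if it has one. We then split their live intervals into at most five new slabs that satisfy the invariant. So $O(1+N/B)$ slabs are created in total. For each slab we write down the at most $5B$ intervals that are ever live in it.

A query takes the slabs that exist at $q$ and meet $[\theta,\infty)$. Each of them except the lowest contributes at least $B$ answers. ∎

Making every active pair explicit could take $\Theta(n\log(n/B))$ entries. We next show how to serve all but $O(n)$ pairs from shared storage.

### 3.2 Sharing Identifiers among Consecutive Suffixes

We use one *level* for each integer $i\ge 9$, with parameters
$$\tau=2^i,\qquad J=\tau^2,\qquad K=B\,2^{J/4},\qquad b=K/J^2 .$$
Level $i$ is responsible for the pairs whose index lies in $[J,4J)$. These ranges partition the indices from $4^9$ on. We build a level only if $B2^J\le n$, since otherwise it has no pairs.

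A leaf is *marginal* at level $i$ if it is among the first $K$ or the last $K$ leaves below the top of some component of rank at least $J/2$. By (1), at most $4n2^{-J/4}$ leaves are marginal.

A pair $(y,C)$ is *shared at level $i$* if it is full, its index lies in $[J,4J)$, and $y$ is not marginal at level $i$. For every active pair $(y,C)$ that is not shared at any level, we put $y$ into $X_C$. The number of such pairs is at most
$$2n+4^9n+\sum_{i\ge 9}3J\cdot 4n2^{-J/4}=O(n). \tag{2}$$

We now fix a level. Until Section 3.2.3, "shared" means shared at this level.

#### 3.2.1 Chunks and cells

Let $h(y)$ be the length of the longest common prefix of leaf $y$, the $K$ leaves immediately to its left, and the $K$ leaves immediately to its right. If some of these leaves do not exist, let $h(y)=0$. Such a common prefix never contains a terminator. Put $f(y)=y+h(y)\le n$.

The next lemma extends the familiar monotonicity of LCP values in text order [10, 15] to $K$ neighbors.

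**Lemma 6.** *The function $f$ is non-decreasing.*

*Proof.* We must show that $h(y+1)\ge h(y)-1$, which is trivial if $h(y)\le1$. Otherwise delete the first symbol from each of the $2K+1$ suffixes that define $h(y)$. This preserves their order. We obtain $K$ suffixes smaller than $y+1$ and $K$ suffixes larger than $y+1$, all sharing $h(y)-1$ symbols with it. The $K$ nearest leaves on each side of $y+1$ then share these symbols too. ∎

A *chunk* is a maximal run of consecutive text positions on which both $\lfloor y/\tau\rfloor$ and $\lfloor f(y)/\tau\rfloor$ are constant. A chunk has at most $\tau$ positions. By Lemma 6, the sum of the two quantities increases strictly from one chunk to the next. So there are at most $2n/\tau+1\le 3n/\tau$ chunks.

Cut the leaves, from left to right, into *groups* of $K$ consecutive leaves, the last group possibly being smaller. A chunk belongs to the group that contains its first position.

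For a group $\Gamma$ and an offset $0\le\delta<\tau$, the *cell* $(\Gamma,\delta)$ consists of the links $y$ that have a shared pair and whose chunk starts at $y-\delta\in\Gamma$. A cell has at most $K$ members, and each link with a shared pair lies in exactly one cell of the level.

The following lemma is the key to the construction.

**Lemma 7.** *Let $(y,C)$ be shared, and let the chunk of $y$ start at $x$. Then $x$ and $y$ lie in the same document. Moreover, every ancestor of $y$ in $C$ is an ancestor of all members of the cell of $y$.*

*Proof.* Let $v$ be the lowest ancestor of $y$ in $C$, and let $t=top(C_{J/2}(y))$. The rank of $t$ is at least $J/2$, and $y$ is not marginal. So all the leaves that define $h(y)$ lie below $t$, and $h(y)\ge depth(t)$.

The index of $(y,C)$ is at least $J$. Hence $v$ is at least $J/2\ge\tau$ edges above $t$, and $depth(v)\le h(y)-\tau$. Since $x$ and $y$ are in one chunk,
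$$y+depth(v)\le f(y)-\tau<f(x).$$
With $\delta=y-x$, this says that $\delta+depth(v)<h(x)$. The first $h(x)$ symbols of suffix $x$ contain no terminator, so $y$ lies in the document of $x$.

Let $y'$ be any member of the cell. The leaves $x$ and $y'-\delta$ are in the same group, so they share their first $h(x)$ symbols. Therefore $y$ and $y'$ share their first $depth(v)$ symbols. Thus $v$, and every node above it, is an ancestor of $y'$. ∎

#### 3.2.2 Labels and signatures

Consider a nonempty cell, and let $\ell$ be the LCA of its members. Number the first $4J$ components met on the way from $\ell$ to the root.

Suppose that $(y,C)$ is shared for a member $y$. By Lemma 7, $C$ contains an ancestor of $\ell$. The pair has index less than $4J$, so $C$ is one of the numbered components. The shared pairs of $y$ have consecutive indices. Their components therefore form an interval of $[1,4J]$, which we call the *span* of $y$.

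Sort the cell by decreasing weight and cut it into at most $J^2$ *buckets* of $b$ links, the last bucket possibly being smaller. The *label* of $y$ is its span together with its bucket number. There are at most $16J^4$ possible labels.

For each cell and each numbered component $C$, we add to $X_C$ the $b$ heaviest members whose span contains $C$, or all such members if there are fewer. There are at most $2\tau n/K$ cells. So the number of explicit links added by this level is at most
$$\frac{2\tau n}{K}\cdot 4J\cdot b=\frac{8n}{\tau}. \tag{3}$$

The *signature* of a chunk starting at $x$ is a sequence of $\tau$ items. Item $\delta$ is the label of $x+\delta$ if that position lies in the chunk and is a link with a shared pair. Otherwise item $\delta$ is blank. The number $S$ of possible signatures satisfies
$$S\le(17J^4)^\tau\le 2^{\tau(8i+5)}\le 2^{J/4}/J^2=b/B. \tag{4}$$
The third inequality holds because $J^2=2^{4i}\le 2^{\tau}$ and $8i+6\le\tau/4$ for $i\ge9$.

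For each group, we sort its chunks by signature and write **one identifier per chunk**, that of the document containing its first position. This takes at most $3n/\tau$ entries for the whole level.

#### 3.2.3 Proof of Lemma 4

The cover consists of the list for small nodes, the arrays of Lemma 5 for the sets $X_C$, and the chunk arrays of all levels. By (2), (3) and $\sum_i 2^{-i}=O(1)$, it has $O(n)$ entries.

Let $u$ be a node of a component $C$, and let $Q=Q(u,\theta)$. Lemma 5 covers $Q\cap X_C$ with $O(1+|Q|/B)$ blocks.

Now let $y\in Q\setminus X_C$. The pair $(y,C)$ is active and not explicit, so it is shared at some level. Let $(\Gamma,\delta)$ be the cell of $y$ at that level. Let $Y$ be the set of members of this cell whose span contains $C$ and whose weight is at least $\theta$. Then $y\in Y$, and $Y$ has two further properties.

- **$Y\subseteq Q$.** By Lemma 7, $u$ is an ancestor of every $y'\in Y$. The pair $(y',C)$ is full, so $u\in\pi(y')$.
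- **$|Y|>b$.** The $b$ heaviest members whose span contains $C$ are in $X_C$, and $y$ is not among them.

Select the chunks of $\Gamma$ whose item $\delta$ is a label with a span containing $C$ and a bucket meeting $Y$. These chunks correspond one-to-one to certain members of the cell, including all of $Y$. By Lemma 7, each selected chunk stores the identifier of its member.

A selected member outside $Y$ has weight below $\theta$, so it lies in the lightest bucket that meets $Y$. Hence at most $|Y|+b\le2|Y|$ chunks are selected. The selection depends only on the signature, so these chunks form at most $S$ contiguous runs. By (4), the number of blocks they occupy is at most
$$2|Y|/B+2S\le 4|Y|/B .$$

We do this once for each cell that arises from some $y\in Q\setminus X_C$. The resulting sets $Y$ are disjoint, because a shared pair $(y',C)$ determines its level and its cell. So $Q\setminus X_C$ is covered by at most $4|Q|/B$ blocks. ∎

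### 3.3 From Covers to Top-$k$ Queries

A cover stores no weights, and it does not say which blocks to read. We supply the missing information by bit masks. These are affordable because Lemma 2 leaves only small values of $k/B$ to be handled.

**Lemma 8.** *Given a cover with $N$ entries, Problem 1 can be solved with $O(n+N)$ words and $O(p/B+\log_B n+k/B)$ I/Os.*

*Proof.* Let $G=\lceil\log\log n\rceil$. If $B<G^2$, then $\log_B n=\Omega(G)$. If $k>BG$, then $k/B>G$. In both cases Lemma 2 already gives the claimed bound. So assume that $B\ge G^2$ and $k\le BG$.

Apply Lemma 3 with $g=B$ to obtain *fine* clusters, and with $g=BG$ to obtain *coarse* clusters. Each fine cluster lies within one coarse cluster.

**Coarse clusters.** For a coarse cluster $R'$, let $Z$ consist of $Local(R')$ and the $BG$ heaviest links of $Common(R')$. Like the candidate sets of [16], $Z$ contains the $BG$ heaviest links stabbed by any node of $R'$.

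We store $Z$ as complete link records in decreasing order of weight, cut into pieces $Z_1,\dots,Z_q$ of $B$ records each, the last possibly smaller. Here $q=O(G)$. Let $\theta_a$ be the smallest weight in $Z_a$, and let $\theta_0=\infty$. These lists take $O(n)$ words in total.

**Fine clusters.** Every node points to its fine cluster. A fine cluster $R\subseteq R'$ stores the complete records of $Local(R)$. For $0\le a\le q$, it also stores $\theta_a$, the address of $Z_a$ when $a\ge1$, and the number $c_a$ of links in $Common(R)$ of weight at least $\theta_a$.

If $c_a\le BG$, it further stores a pointer to a *directory* for these $c_a$ links. For any $u\in R$, they form a subset of $Q(u,\theta_a)$, which has size $c_a+O(B)$. So $O(1+c_a/B)$ blocks of the cover contain their identifiers. The directory lists the addresses of these blocks, each with a $B$-bit mask, so that exactly one entry is selected for each of the $c_a$ links.

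There are $O(n/B)$ fine clusters. Each has $O(G)$ directories, and each directory has $O(G)$ addresses and masks. In words, all directories together take
$$O\!\left(\frac nB\,G^2\Big(1+\frac B{\log n}\Big)\right)=O(n).$$
The remaining data of the fine clusters also takes $O(n)$ words.

**Query.** Find the locus $u$. In $O(1)$ I/Os, read $Local(R)$ and the $O(G)$ stored values of its fine cluster $R$. From these, compute $z_a=|Q(u,\theta_a)|$ for every $a$, and take the largest $a$ with $z_a\le k$.

Report $Q(u,\theta_a)$. Its local links are already in memory. Its common links are obtained through the directory, which exists because $c_a\le k\le BG$. This costs $O(1+k/B)$ I/Os.

If $a<q$, then $z_{a+1}>k$. The missing answers then have weights in $[\theta_{a+1},\theta_a)$. They belong to $Z$, and hence to $Z_{a+1}$. Read this piece and report the first $k-z_a$ of its links that $u$ stabs. If $a=q$, nothing is missing, since every answer belongs to $Z$ and so has weight at least $\theta_q$. ∎

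Lemmas 4 and 8 together prove Theorem 1.

## 4 Reporting the Scores

Consecutive suffixes share an identifier, but they need not share a score. This section determines the cost of reporting scores as well.

Let $A_0(x)=x+1$ and $A_{s+1}(x)=A_s^{(x+1)}(x)$, where the superscript denotes iteration. Let $\alpha(n)$ be the least $s$ with $A_s(1)\ge n$.

**Theorem 2.** *There is an $O(n\,\alpha(n))$-word structure that reports the top-$k$ documents together with their scores in $O(p/B+\log_B n+k/B)$ I/Os.*

For the lower bound we use the indivisibility assumption in the form of the indexability model [8]. Each (document, score) pair is an atom, and a block holds at most $B$ atoms. A query must read a copy of every atom that it reports. All other information is free.

**Theorem 3.** *For every constant $c$, there are arbitrarily large collections, each with a score function and a block size, for which the following holds. Any structure in this model that reports the top-$k$ documents with their scores in at most $c(1+p/B+\log_B n+k/B)$ I/Os occupies $\Omega(n\,\alpha(n)/B)$ blocks.*

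### 4.1 The Upper Bound

The proof of Lemma 8 applies unchanged if the entries of the cover are link records, and it then reports the scores too. So it suffices to build a cover of $O(n\,\alpha(n))$ link records. We begin with a lemma in the style of the inverse-Ackermann schemes for interval sums [2, 18].

**Lemma 9.** *There is a family of integer intervals, called bands, such that every integer in $[0,\log n]$ lies in $O(\alpha(n))$ bands, and every range of integers $[j,\log n]$ is a disjoint union of $O(j+1)$ bands.*

*Proof.* For $a\ge1$ we define a family $\mathcal F_s(a)$ on a range $[a,E_s(a))$. It always contains the singletons of $[a,2a)$. For $s=0$ it contains nothing else, and $E_0(a)=2a$.

For $s\ge1$, put $a_0=2a$ and $a_{t+1}=E_{s-1}(a_t)$. For $t=0,\dots,a$, add the band $[a_t,a_{t+1})$ and the family $\mathcal F_{s-1}(a_t)$. Set $E_s(a)=a_{a+1}$. By induction, $E_s(a)\ge A_s(a)$, and each integer lies in at most $s+1$ bands.

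We claim that $[j,E_s(a))$ is a disjoint union of at most $4j-a$ bands whenever $a\le j<E_s(a)$. If $j<2a$, then $2a+1\le4j-a$ bands suffice. If $j\in[a_t,a_{t+1})$, then by induction $a+(4j-a_t)\le4j-a$ bands suffice.

Take $\mathcal F_{\alpha(n)}(1)$, cut it off at $\log n$, and add the band $\{0\}$. ∎

*Proof of Theorem 2.* Small nodes are handled as in Section 3.1. Each link is made explicit, through Lemma 5, in the component that contains the highest node of its path, if there is one. This takes $O(n)$ records.

The *class* of a link is the largest rank of a component whose top lies on its path, or $-1$ if there is none. For a node $u$ in a component $C$ of rank $r$, let $H(u)$ be the set of links that originate below $u$ and have class at least $r$. The node $u$ stabs all of $H(u)$, and every other link it stabs is explicit in $C$. It remains to cover the $z$ links of $H(u)$ of weight at least $\theta$.

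Arge, Samoladas and Vitter [3] lay out $N$ planar points in $O(N)$ entries so that the $z'$ points in any three-sided range lie in $O(1+z'/B)$ blocks. For each band, we apply their layout to the links whose class lies in the band. The coordinates are the pre-order number of the origin and the weight. This takes $O(n\,\alpha(n))$ records and gives the following property.

$(*)$ The $z'$ links with origin in a given pre-order range, class at least $j$, and weight at least $\theta$ lie in $O(j+1+z'/B)$ blocks.

Next, for each integer $e\ge0$, let $g=B4^e$. A node of a component is an *$e$-checkpoint* if it has the form $u^*$ for parameter $g$, or if it is the lowest node of a component of rank at least $2e$. There are $O(n/g)$ such nodes. At each of them, say $v$, we store the $B2^e$ heaviest links of $H(v)$. Over all $e$ this takes $O(n)$ records.

For a query, take the least $e$ with $z\le B2^e$, and put $j=2e+1$. Note that $2^e=O(1+z/B)$. If $r<j$, apply $(*)$ to the subtree of $u$, with $r$ in place of $j$.

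Otherwise every node of $C$ has at least $2g$ leaves. Let $v=u^*$ if $u^*\in C$, and let $v$ be the lowest node of $C$ if not. In the second case $v$ shares a leaf with $u^*$, so it is an ancestor of $u^*$. In both cases $v$ is an $e$-checkpoint in $C$ below $u$, and fewer than $2g=B2^j$ leaves lie below $u$ but not below $v$.

The wanted links that originate below $v$ are in the list stored at $v$, which occupies $O(2^e)$ blocks. The other origins below $u$ form two pre-order ranges. Any component met above such an origin before $C$ has rank less than $j$. For these links, having class at least $r$ is therefore the same as having class at least $j$. Two applications of $(*)$ cover them with $O(1+z/B)$ blocks. ∎

### 4.2 The Lower Bound

We prove Theorem 3 by constructing many queries with large answers and small pairwise intersections. Fix integers $\lambda\ge\max(1,7c)$ and $\gamma\ge2$ with $2^\gamma\ge16\lambda^2$. Let $s$ be an arbitrarily large integer.

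**Batches.** We define a tree of *batches*. Each batch has an order, a height, an end and a multiplicity. The root has order $s$, height $\gamma$ and multiplicity $B$, where $B$ is fixed below.

A batch of order $0$ and height $t$ is *elementary*, and its end is $t+1$. A batch of order $\sigma>0$, height $t$ and multiplicity $\mu$ has $2^{t+\gamma}$ children, each of order $\sigma-1$ and multiplicity $\mu/2^{t+\gamma}$. The first child has height $2t+\gamma$. Every later child has as its height the end of the preceding child. The end of the batch is the end of its last child.

Thus a batch of order $\sigma$ and height $t$ has end $F_\sigma(t)$, where
$$F_0(t)=t+1,\qquad F_\sigma(t)=F_{\sigma-1}^{(2^{t+\gamma})}(2t+\gamma).$$
Put $m=F_s(\gamma)$ and $B=2^m$. By induction, a batch of height $t$ has multiplicity $\mu=B/2^a$ for some $a\le t$. So $\mu$ is an integer, and $\mu2^t\ge B$.

The elementary descendants of a batch are exactly the elementary batches whose height is at least its height and less than its end. Their multiplicities add up to its multiplicity.

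**Documents.** For $1\le\ell\le m$, let $U_\ell$ be the space of sequences $\varphi\in\mathbb F_2^{2m}$ whose $\ell$-th differences vanish. Then $U_\ell\subseteq U_m$. Restriction to any $\ell$ consecutive coordinates maps $U_\ell$ bijectively onto $\mathbb F_2^\ell$. The *track* of $\varphi$ is the string $(1,\varphi_1)(2,\varphi_2)\cdots(2m,\varphi_{2m})$.

For each elementary batch, of height $r$ and multiplicity $\mu$, and for each coset of $U_{m-r}$ in $U_m$, we create $\mu$ documents. Each is the concatenation of the tracks of that coset. These documents belong to the elementary batch and to all its ancestors. There are $B2^m$ tracks in all, so $n\le3mB2^m$.

A *pattern of height $t$* consists of $m-t$ symbols $(i,a_i)(i+1,a_{i+1})\cdots$ with $1\le i\le m$ and arbitrary bits $a_i,a_{i+1},\dots$. There are $m2^{m-t}$ such patterns. Each of them meets an elementary batch of height $r$ and multiplicity $\mu$ in one of two ways.

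- If $r\ge t$, it occurs in exactly $\mu2^t$ documents of the batch, once in each.
- If $r<t$, it occurs at least twice in every document of the batch.

**Scores.** Give all text positions distinct positive values, with larger values in elementary batches of smaller height. If $P$ occurs exactly once in $d$, let $w(P,d)$ be the value of the position where it starts. Otherwise let $w(P,d)=0$. Atoms of positive score then correspond to text positions.

**Queries.** For every batch $\beta$, of height $t$ and multiplicity $\mu$, and for every pattern $P$ of height $t$, we ask the query $(P,k)$ with $k=\mu2^t\ge B$. Documents of elementary batches before $\beta$ score $0$, and those after $\beta$ score less than those in $\beta$. So the answer consists exactly of the occurrences of $P$ in the documents of $\beta$. Since $p\le B$ and $\log_B n\le4$, the query may read at most $\lambda k/B$ blocks.

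The answer sizes for the batches of any one order add up to $mB2^m\ge n/3$. Over all orders they add up to at least $(s+1)n/3$.

Two distinct queries can share an atom only if the batch $\beta'$ of one is a proper descendant of the batch $\beta$ of the other. Let $t$ be the height of $\beta$, and let $\mu'$ be the multiplicity of $\beta'$. The shared atoms are occurrences of a pattern of height $t$ in the documents of $\beta'$. So their number is at most
$$\mu'2^t\le B/2^\gamma\le B/(16\lambda^2).$$

**Counting blocks.** This step is the redundancy argument of [8]. Call a block *useful* for a query if it holds at least $B/(2\lambda)$ atoms of the answer. The other blocks read by the query supply at most $k/2$ of these atoms. So the query has at least $k/(2B)$ useful blocks.

A block useful for $4\lambda$ queries would hold at least
$$4\lambda\cdot\frac B{2\lambda}-\binom{4\lambda}{2}\frac{B}{16\lambda^2}>B$$
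atoms, which is impossible. The structure therefore has at least $(s+1)n/(24\lambda B)$ blocks.

**Relating $s$ to $\alpha(n)$.** We show that $F_\sigma(t)\le A_{2\sigma+2}(t)$ for all $t\ge\gamma$. This is clear for $\sigma=0$. For $\sigma\ge1$, both $2^{t+\gamma}$ and $2t+\gamma$ are at most $4^t$. Also $A_j(x)\ge2^{x+1}$ for $j\ge2$ and $x\ge1$. By induction,
$$F_\sigma(t)\le A_{2\sigma}^{(4^t)}(4^t)\le A_{2\sigma+1}(4^t)\le A_{2\sigma+1}^{(3)}(t)\le A_{2\sigma+2}(t).$$
Using $A_{j+1}(x)\ge A_j(x+1)$ for $x\ge1$, we obtain
$$n\le16^m\le A_{2s+2}^{(3)}(\gamma)\le A_{2s+3}(\gamma)\le A_{2s+\gamma+2}(1).$$
Hence $\alpha(n)\le2s+\gamma+2=O(s)$, which proves Theorem 3. ∎

## 5 Conclusions

Unsorted top-$k$ document retrieval admits linear space and optimal I/O cost at the same time, which answers the question raised in [16]. When scores must be reported as well, the worst-case space for optimal queries is $\Theta(n\,\alpha(n))$ under indivisibility. We do not know whether this lower bound holds for arbitrary encodings of the scores, or for particular measures such as term frequency. Our constants are large and have not been optimized, so the improvement is an asymptotic one. Our layout depends on $B$, and the question from [16] of a cache-oblivious counterpart is not addressed here.
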